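\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{On Fr\o yshov's existence theorems for representations\\
of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fr\o yshov's theorem on $\SO(3)$ representations
of the fundamental group of a finite $2$-complex with $b_2=1$ and non-zero
cup product. The representations are detected by one product in the
circle-equivariant cohomology of $\SU(2)^n$, and their prescribed values may
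be any elements of a maximal torus.
\end{abstract}

\section{Introduction}

Let $X$ be a finite, connected $2$-dimensional CW complex. Fr\o yshov
\cite{F} found two cohomological conditions on $X$ under which $\pi_1(X)$
has representations in compact Lie groups with prescribed values on given
loops. The first follows quickly from work of Gerstenhaber and Rothaus
\cite{GR}. The second takes up most of \cite{F}, and our purpose is to give
a simpler proof of it. For completeness we prove both.

We write $b_2$ for the second Betti number and $\bar\gamma\in H_1(X;\Q)$
for the class of $\gamma\in\pi_1(X)$.

\begin{thm}\label{thm:0}
Suppose that $b_2(X)=0$ and that $\gamma_1,\dots,\gamma_r\in\pi_1(X)$ have
linearly independent classes $\bar\gamma_i$. If $t_1,\dots,t_r$ are elements
of a compact, connected Lie group $G$, then some homomorphism
$\phi:\pi_1(X)\to G$ satisfies $\phi(\gamma_i)=t_i$ for all $i$.
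\end{thm}

When $b_2(X)=1$, fix a generator $\sigma$ of $H_2(X;\Z)$. The skew form
$(\alpha,\beta)\mapsto\la\alpha\cup\beta,\sigma\ra$ on $H^1(X;\Q)$ is an
element
\[\mu\in\Lambda^2H_1(X;\Q).\]
For $\phi:\pi_1(X)\to\SO(3)$ let $\omega_2(\phi)$ be the second
Stiefel--Whitney class of the flat bundle with holonomy $\phi$.

\begin{thm}\label{thm:1}
Suppose that $b_2(X)=1$, that $\varpi\in H^2(X;\Z/2)$ is non-zero on
$\sigma$, and that $\gamma_1,\dots,\gamma_{r-2}\in\pi_1(X)$, $r\ge2$, are
such that
\[\mu\wedge\bar\gamma_1\wedge\dots\wedge\bar\gamma_{r-2}\ne0.\]
If $t_1,\dots,t_{r-2}$ lie in a common maximal torus of $\SO(3)$, then some
homomorphism $\phi:\pi_1(X)\to\SO(3)$ satisfies $\omega_2(\phi)=\varpi$ and
$\phi(\gamma_i)=t_i$ for all $i$. No such $\phi$ takes all its values in a
maximal torus.
\end{thm}

Theorem~2 of \cite{F} is the case where every $t_i=1$. Its hypothesis is
stated in the exterior algebra of $H_1(X;\Z)/\text{torsion}$. That algebra
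embeds in $\Lambda H_1(X;\Q)$, so the two hypotheses agree.

Following \cite{F}, we reduce Theorem~\ref{thm:1} to a system of word
equations in $\SU(2)$ in which one word is a product of commutators
(Theorem~\ref{thm:words}). Fr\o yshov solves this system by computing an
intersection number in the non-compact manifold of conjugacy classes of
irreducible $n$-tuples. For this he determines a homology group of that
manifold, using the cohomology and a triangulation of the singular space of
commuting $n$-tuples, duality, and a spectral sequence. He then constructs a
basis of oriented submanifolds and expands the relevant cycles in it.

We work on $\SU(2)^n$ itself, with a circle $T$ acting by conjugation. Each
equation gives an equivariant class of degree~$3$, and the product of these
classes vanishes if the system has no solution. On the other hand, the
product can be read off on the fixed torus $T^n$, where it is essentially the
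wedge product in the hypothesis. The only geometric computation is the degree
of one explicit map from a solid torus to $S^3$. The argument proves existence
without counting the solutions.

The method has several antecedents. Restriction to the fixed set is the
principle behind the localization theorem \cite{AB}, and Baird \cite{B} used
it for spaces of commuting $n$-tuples. The vanishing of the product is the
Lusternik--Schnirelmann argument, as used in equivariant proofs of
Borsuk--Ulam theorems \cite{FH}. Proposition~\ref{prop:comm} is a
cohomological relative of the fact that a product of commutators pulls the
equivariant $3$-form of a compact group back to a form with an explicit
primitive \cite{J,AMM}. None of these results is needed below. Special cases
of the existence statement are also known by other methods. Harper and
Saveliev \cite{HS} treat two-component links in $S^3$. Klyachko and Thom
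\cite{KT} use mod~$p$ cohomology to solve one equation in two unknowns, with
constants, in $\SU(p)$. For $p=2$ this covers Theorem~\ref{thm:words} when
$n=2$, $k=0$ and $\lambda$ is an odd multiple of $\bar y_1\wedge\bar y_2$.

Section~\ref{sec:words} fixes notation and proves Theorem~\ref{thm:0} by the
argument of \cite{GR}, leaving out the exact value of the degree. The new
argument is in Sections~\ref{sec:equiv} and~\ref{sec:cup}.
Sections~\ref{sec:classes} and~\ref{sec:proof} give a shortened form of
Fr\o yshov's reduction. From now on cohomology has rational coefficients
unless others are shown.

\section{Words and surjectivity}\label{sec:words}

Let $F_n$ be free on $y_1,\dots,y_n$, put $L:=\Q^n$, and let $\bar w\in L$ be
the vector of exponent sums of $w\in F_n$. For a group $G$ we identify $G^n$
with the set of homomorphisms $F_n\to G$. Evaluation at $w$ is then a map
$G^n\to G$, which we also call $w$. Thus $y_j$ is the $j$th projection.

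Collapsing a maximal tree, we may assume that $X$ is obtained from a wedge of
$n$ circles by attaching $2$-cells along words $w_i\in F_n$. The cellular
boundary of the $i$th $2$-cell is $\bar w_i$, and $H_1(X;\Q)$ is the quotient
of $L$ by the span of the $\bar w_i$.

\begin{prop}[Gerstenhaber--Rothaus]\label{prop:GR}
Let $G$ be a compact, connected Lie group. If $\bar v_1,\dots,\bar v_k$ are
linearly independent, then $f:=(v_1,\dots,v_k):G^n\to G^k$ is surjective.
\end{prop}

\begin{proof}
We may assume $\dim G^n>0$ and, after adding some of the $y_j$ to the list,
$k=n$. Let $I\subset H^*(G^n)$ be the ideal of elements of positive degree.
By the K\"unneth theorem, multiplication $G^2\to G$ pulls a class
$\xi\in H^*(G)$ of positive degree back to $\xi\times1+1\times\xi$ plus
products of classes of positive degree. Hence
\[(vw)^*\xi\equiv v^*\xi+w^*\xi\pmod{I^2},\]
so $w^*\xi$ modulo $I^2$ depends linearly on $\bar w$. Each $y_j^*\xi$ is
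therefore congruent to a linear combination of the classes
$v_i^*\xi=f^*y_i^*\xi$. Since the $y_j^*\xi$ generate the algebra $H^*(G^n)$,
we get $I=f^*I+I^2$, and $f^*$ is onto by induction on the degree. In
particular $f^*$ is non-zero in the top degree, so $f$ cannot factor through
the complement of a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
Since $b_2(X)=0$, the $\bar w_i$ are linearly independent. If $z_j\in F_n$
represents $\gamma_j$, then the $\bar w_i$ and $\bar z_j$ together are still
independent. Proposition~\ref{prop:GR} gives a homomorphism $F_n\to G$ with
$w_i\mapsto1$ and $z_j\mapsto t_j$, and this descends to $\pi_1(X)$.
\end{proof}

\section{Equivariant cohomology and commutators}\label{sec:equiv}

For the rest of the paper $G:=\Sp(1)\cong\SU(2)$ is the unit sphere in the
quaternions $\C\oplus\C\qj$, and $T:=G\cap\C$. The circle $T$ acts by
conjugation,
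\[t(z+z'\qj)t^{-1}=z+t^2z'\qj.\]
It acts diagonally on $G^n$ with fixed set $T^n$, and every word map
$G^n\to G$ is equivariant. For $t\in T$, stereographic projection from $t$ is
an equivariant homeomorphism
\begin{equation}\label{eq:stereo}
G\setminus\{t\}\cong\R\oplus\C\qj
\end{equation}
which takes $T\setminus\{t\}$ to the fixed line $\R$.

A $T$-space $Y$ gives a bundle $Y_T:=S^\infty\times_TY$ over
$\mathbb{CP}^\infty$ with fibre $Y$, and one sets
$H_T^*(Y,Z):=H^*(Y_T,Z_T)$ for invariant $Z\subset Y$. Let $u$ be the Euler
class of the line bundle $(\C\qj)_T$. It is twice an integral generator of
$H^2(\mathbb{CP}^\infty)$, so $H^*_T(\mathrm{point})=\Q[u]$.

By \eqref{eq:stereo}, $G$ is the one-point compactification of
$\R\oplus\C\qj$, with $1$ as the point at infinity. The Thom class of the
oriented vector bundle $(\R\oplus\C\qj)_T$ is thus an element
\[x\in H^3_T(G,1)\]
whose restriction to a fibre generates $H^3(G,1)$. The Thom class of a direct
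sum is the product of the Thom classes, and a Thom class restricts to the
Euler class on the zero section \cite[\S9]{MS}. Hence $x|_T=u\theta$, where
$\theta$ generates $H^1(T)$.

Identify $H^*(T^n)$ with $\Lambda L$ by $y_j^*\theta=\bar y_j$. Then
$w^*\theta=\bar w$ for all $w\in F_n$, and $H_T^*(T^n)=\Q[u]\otimes\Lambda L$.
The class $x_w:=w^*x\in H^3_T(G^n)$ satisfies
\begin{equation}\label{eq:restr}
x_w|_{T^n}=u\,\bar w.
\end{equation}

\begin{prop}\label{prop:delta}
The connecting homomorphism
\[\delta:\Q[u]\otimes\Lambda L=H_T^*(T^n)\to H_T^{*+1}(G^n,T^n)\]
is surjective, with kernel $\bigoplus_{k\ge p}u^k\Lambda^pL$.
\end{prop}

\begin{proof}
The products $x_{y_{j_1}}\cdots x_{y_{j_p}}$ with $j_1<\dots<j_p$ and $p\ge0$
restrict to a basis for the cohomology of the fibre $G^n$. By the
Leray--Hirsch theorem \cite[Theorem~4D.1]{H} they therefore form a
$\Q[u]$-basis for $H^*_T(G^n)$. By \eqref{eq:restr} their restrictions to
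$T^n$ are the elements $u^p\,\bar y_{j_1}\wedge\dots\wedge\bar y_{j_p}$. So
$H_T^*(G^n)\to H_T^*(T^n)$ is injective with image
$\bigoplus_{k\ge p}u^k\Lambda^pL$. Both claims now follow from the exact
sequence of the pair.
\end{proof}

A word $w\in[F_n,F_n]$ is a map of pairs $(G^n,T^n)\to(G,1)$, so it pulls $x$
back to a relative class
\[\hat x_w\in H_T^3(G^n,T^n).\]

\begin{prop}\label{prop:comm}
There is a rational number $c\ne0$ such that for every product of commutators
$w=\prod_{\ell=1}^\rho[a_\ell,b_\ell]$ in $F_n$ one has
\[\hat x_w=c\,\delta\Big(\sum_{\ell=1}^\rho\bar a_\ell\wedge\bar b_\ell\Big).\]
\end{prop}

\begin{proof}
Consider first $\kappa:=[y_1,y_2]=y_1y_2y_1^{-1}y_2^{-1}\in F_2$. The points
$z+q\qj$ with $|z|\le1$ and $q=\sqrt{1-|z|^2}$ form a disc $D\subset G$ with
boundary $T$. On the solid torus $D\times T$ we have
\[\kappa(z+q\qj,t)=(z+q\qj)(\bar z-qt^2\qj)
=|z|^2+q^2t^{-2}+qz(1-t^2)\qj.\]
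This equals $-1$ exactly at the two points $z=0$, $t=\pm\qi$. Writing
$t=\pm\qi e^{\qi\tau}$, we find at both points the same first order expansion
$-1+2\tau\qi+2z\qj$. Hence $\kappa:(D\times T,T^2)\to(G,1)$ has degree
$\pm2$. It follows that $\hat x_\kappa\ne0$, since already its restriction to
the fibre $(G^2,T^2)$ is non-zero. By Proposition~\ref{prop:delta} the space
$H^3_T(G^2,T^2)$ is spanned by $\delta(\bar y_1\wedge\bar y_2)$, so
\[\hat x_\kappa=c\,\delta(\bar y_1\wedge\bar y_2)\quad\text{with }c\ne0.\]
For $a,b\in F_n$ we pull this back by $(a,b):(G^n,T^n)\to(G^2,T^2)$ and
obtain $\hat x_{[a,b]}=c\,\delta(\bar a\wedge\bar b)$.

It remains to show that $\hat x_{vw}=\hat x_v+\hat x_w$ for
$v,w\in[F_n,F_n]$. As we saw above, $y_1^*x$ and $y_2^*x$ form a basis for
$H^3_T(G^2)$. Restricting to $G\times1$ and $1\times G$ to find the
coefficients, we get
\[(y_1y_2)^*x=y_1^*x+y_2^*x.\]
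This also holds in $H^3_T(G^2,(1,1))$, which injects into $H^3_T(G^2)$ because
the point $(1,1)$ is an equivariant retract of $G^2$. Now pull back by
$(v,w):(G^n,T^n)\to(G^2,(1,1))$.
\end{proof}

\section{Representations and cup products}\label{sec:cup}

Let $v_0,\dots,v_k\in F_n$ with $k\ge0$, where
$v_0=\prod_{\ell=1}^\rho[a_\ell,b_\ell]$, and put
\[\lambda:=\sum_{\ell=1}^\rho\bar a_\ell\wedge\bar b_\ell\in\Lambda^2L.\]
For $t_i=\pm1$ the next theorem is the statement about free groups from which
Theorem~\ref{thm:1} is derived in \cite{F}.

\begin{thm}\label{thm:words}
Let $t_0,\dots,t_k\in T$ with $t_0\ne1$. If
$\lambda\wedge\bar v_1\wedge\dots\wedge\bar v_k\ne0$, then some homomorphism
$\psi:F_n\to G$ satisfies $\psi(v_i)=t_i$ for $i=0,\dots,k$.
\end{thm}

\begin{proof}
Consider the product
\[\Pi:=\hat x_{v_0}\cup x_{v_1}\cup\dots\cup x_{v_k}\in H_T^*(G^n,T^n).\]
Since $\delta$ is a map of right $H_T^*(G^n)$-modules,
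Proposition~\ref{prop:comm} and \eqref{eq:restr} give
\[\Pi=c\,\delta\big(u^k\,\lambda\wedge\bar v_1\wedge\dots\wedge\bar v_k\big).\]
The argument of $\delta$ is a non-zero element of $u^k\Lambda^{k+2}L$. As
$k<k+2$, Proposition~\ref{prop:delta} shows that $\Pi\ne0$.

Suppose there is no $\psi$. Then the invariant open sets
$U_i:=v_i^{-1}(G\setminus\{t_i\})$ cover $G^n$, and $T^n\subset U_0$ because
$t_0\ne1$. By \eqref{eq:stereo}, $G\setminus\{t_i\}$ contracts equivariantly
onto any of its fixed points, so
\[H^3_T(G\setminus\{t_0\},1)=0,\qquad
H^3_T(G\setminus\{t_i\})=H^3_T(\mathrm{point})=0.\]
Thus $\hat x_{v_0}$ restricts to zero on $(U_0,T^n)$, and $x_{v_i}$ restricts
to zero on $U_i$ for $i\ge1$. By exactness, the $i$th factor of $\Pi$ comes
from $H^3_T(G^n,U_i)$ for each $i\ge0$. Therefore $\Pi$ comes from
\[H_T^*(G^n,U_0\cup\dots\cup U_k)=0,\]
a contradiction.
\end{proof}

\section{The classes $\omega_2$ and $\mu$}\label{sec:classes}

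We need to express $\omega_2$ and $\mu$ in terms of the attaching words $w_i$
of $X$. Both descriptions are standard; compare \cite[Sections 5 and 6]{F}.
We identify $\SO(3)$ with $G/\{\pm1\}$, and both $\Z/2$ and $\pi_1(\SO(3))$
with $\{\pm1\}$.

\begin{lemma}\label{lem:w2}
Let $\psi:F_n\to G$ be a homomorphism covering $\phi:\pi_1(X)\to\SO(3)$. Then
$\omega_2(\phi)$ is represented by the cellular cochain whose value on the
$i$th $2$-cell is $\psi(w_i)\in\{\pm1\}$.
\end{lemma}

\begin{proof}
The second Stiefel--Whitney class of a principal $\SO(3)$-bundle is
represented by the obstruction cochain of any section over the $1$-skeleton
$X^1$ \cite[\S12]{MS}. The flat $G$-bundle over $X^1$ with holonomy $\psi$ has
a section, because $G$ is connected, and this projects to a section over
$X^1$ of the flat bundle defined by $\phi$. In a flat trivialization over the
$i$th $2$-cell, the projected section is a loop in $\SO(3)$ along the
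boundary. It lifts to a path in $G$ whose end points differ by the holonomy
$\psi(w_i)$. So the obstruction on that cell is $\psi(w_i)$.
\end{proof}

\begin{lemma}\label{lem:mu}
Suppose $\sigma$ is represented by a single $2$-cell, attached along
$\prod_{\ell=1}^\rho[a_\ell,b_\ell]$. Then the projection $L\to H_1(X;\Q)$
takes $\sum_\ell\bar a_\ell\wedge\bar b_\ell$ to $\pm\mu$.
\end{lemma}

\begin{proof}
The cell defines a map to $X$ from the closed oriented surface of genus
$\rho$, which sends the standard loops to the $a_\ell,b_\ell$ and the
fundamental class to $\pm\sigma$. Computing cup products on the surface, we
get
\[\la\alpha\cup\beta,\sigma\ra=\pm\sum_\ell
\big(\alpha(a_\ell)\beta(b_\ell)-\alpha(b_\ell)\beta(a_\ell)\big)\]
for all $\alpha,\beta\in H^1(X)$, with a fixed sign.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

Let the attaching words of $X$ be $w_0,\dots,w_s$. For $i\ne j$ the loops
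$w_i$ and $w_iw_j^{\pm1}$ are homotopic in the complement of the $i$th open
$2$-cell, so replacing one by the other preserves the homotopy type of $X$
\cite[Proposition~0.18]{H}. These moves perform row operations on the integer
matrix with rows $\bar w_0,\dots,\bar w_s$, which has rank $s$ because
$b_2(X)=1$. By the Euclidean algorithm and renumbering, we may therefore
assume that $\bar w_0=0$ and that $\bar w_1,\dots,\bar w_s$ are a basis for
the kernel $K$ of $L\to H_1(X;\Q)$. Then
$w_0=\prod_\ell[a_\ell,b_\ell]$ for some $a_\ell,b_\ell\in F_n$, and the cell
attached along $w_0$ generates $H_2(X;\Z)$. The sign of $\sigma$ plays no
role, so we take $\sigma$ to be this cell.

Put $\lambda:=\sum_\ell\bar a_\ell\wedge\bar b_\ell$, let $z_j\in F_n$
represent $\gamma_j$, and choose a splitting $L=K\oplus H_1(X;\Q)$. By
Lemma~\ref{lem:mu},
\[\lambda\wedge\bar z_1\wedge\dots\wedge\bar z_{r-2}
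=\pm\mu\wedge\bar\gamma_1\wedge\dots\wedge\bar\gamma_{r-2}
+(\text{terms with a factor from $K$}).\]
Multiplication by $\bar w_1\wedge\dots\wedge\bar w_s$ kills the terms in
parentheses and is injective on $\Lambda H_1(X;\Q)$. Hence
\[\lambda\wedge\bar w_1\wedge\dots\wedge\bar w_s\wedge
\bar z_1\wedge\dots\wedge\bar z_{r-2}\ne0.\]

Represent $\varpi$ by a cellular cochain, with value
$\epsilon_i\in\{\pm1\}$ on the $i$th $2$-cell. Since $\varpi$ is non-zero on
$\sigma$, we have $\epsilon_0=-1$. Conjugating a representation does not
change $\omega_2$, so we may assume that the $t_j$ have lifts
$\tilde t_j\in T$. Theorem~\ref{thm:words} now provides $\psi:F_n\to G$ with
\[\psi(w_i)=\epsilon_i\quad(0\le i\le s),\qquad
\psi(z_j)=\tilde t_j\quad(1\le j\le r-2).\]
It induces a homomorphism $\phi:\pi_1(X)\to\SO(3)$ with $\phi(\gamma_j)=t_j$,
and $\omega_2(\phi)=\varpi$ by Lemma~\ref{lem:w2}.

Finally, suppose a homomorphism $\phi:\pi_1(X)\to\SO(3)$ takes values in a
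maximal torus, and let $\psi:F_n\to G$ cover it. Then $\psi$ takes values in
a conjugate of $T$, so $\psi(w_0)=1$. By Lemma~\ref{lem:w2} the class
$\omega_2(\phi)$ vanishes on $\sigma$, and so it is not $\varpi$.\qed

\end{document}
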